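\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\proj}{\mathrm{Proj}\;}
\def\Mzn{\overline{M}_{0,n}}
\def\Mgn{\overline{M}_{g,n}}
\def\Mga{\overline{M}_{g,\cA}}
\def\MF{\overline{M}_{\cF}}

\begin{document}

\title[Minimal model programs for $\Mgn$]
{Minimal model programs for the moduli space of pointed stable curves}
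\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe every minimal model program for $\Mgn$ with divisor
$\Delta = K+11\lambda+\sum a_i\psi_i$. For an arbitrary ample divisor $A$,
we compute the Zariski decomposition of $\Delta+A$ and show that its ample
model is a blow-up of Hassett's space along an explicit family of diagonals.
We classify the families that occur and prove that no flip ever appears.
The absence of flips also holds for the relative minimal model program of
every wonderful model of a subspace arrangement. The proofs need no
description of the nef cone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The moduli space $\Mgn$ of pointed stable curves has many modular birational
models. The simplest are Hassett's spaces $\Mga$, in which markings of small
total weight may collide (\cite{Hassett}). More general collision rules are
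studied in \cite{AlexeevGuy, BlankersBozlee}.

Taken as a whole, however, the birational geometry of $\Mgn$ is complicated
already in genus zero. For large $n$, the space $\Mzn$ is not a Mori dream
space (\cite{CT15}; see \cite{Braun} for $n=7$). The F-conjecture, which
predicted that vital curves generate its Mori cone, has recently been
disproved by Alexeev (\cite{Alexeev}). It is therefore natural to ask how much
of Mori's program, that is, the description of the models
\[
	\Mgn(L) := \proj\Big(\bigoplus_{l\ge 0}H^0(\Mgn,\cO(lL))\Big)
	\qquad (l \text{ sufficiently divisible}),
\]
can still be carried out.

Let $\cA=(a_1,\dots,a_n)$ be a weight datum, so that $a_i\in(0,1]\cap\QQ$ and
$2g-2+\sum a_i>0$. Put
\[
	\Delta = K+11\lambda+\sum_{i=1}^n a_i\psi_i,
\]
where $K$ is the canonical class of the moduli stack. In genus zero,
$\lambda=0$. After work of Simpson, Fedorchuk and Smyth, Fedorchuk, and others
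(see \cite{Simpson, FedorchukSmyth, Fedorchuk}), Moon proved the following.

\begin{theorem}[Moon \cite{Moon0, Moong}]\label{thm-moon}
The model $\Mgn(\Delta)$ is isomorphic to $\Mga$.
\end{theorem}

Theorem \ref{thm-moon} identifies the end of the minimal model program for
$\Delta$, but not the steps leading to it. The program with scaling of an
ample divisor $A$ passes through the models of $t\Delta+A$, and $A$ ranges
over an unknown cone whose dimension is exponential in $n$. Moon observed in
\cite{Moon0} that his divisors fill only an $n$-dimensional cone, and expected
many further models. In genus zero, the first ray to be contracted is spanned
by a vital curve, by Keel and McKernan (\cite{KeelMcKernan}). In this paper we
determine all the steps, for all $A$ and in every genus.

For $I\subset[n]=\{1,\dots,n\}$ let $w_I=\sum_{i\in I}a_i$, and set
\[
	\cL=\{I\subset[n] : |I|\ge3,\ w_I\le1\},\qquad c(I)=(|I|-2)(1-w_I).
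\]
For a family $\cF\subset\cL$, let $\cF(I)$ be the set of maximal elements
among the members of $\cF$ contained in $I$.

\begin{definition}\label{def-admissible}
A family $\cF\subset\cL$ is \emph{admissible} if
\[
	\sum_{Z\in\cF(I)}c(Z)<c(I)\qquad\text{for every } I\in\cL\setminus\cF.
\]
We write $\MF$ for the coarse space of the normalized blow-up of Hassett's
stack along $\prod_{Z\in\cF}\mathcal I_Z$. Here $\mathcal I_Z$ is the ideal of
the locus where the markings in $Z$ coincide.
\end{definition}

Before normalization, a point of this blow-up is an $\cA$-stable curve together
with a screen, in the sense of \cite{FultonMacPherson}, for each $Z\in\cF$
whose markings coincide.

For $I\in\cL$, let $D_I\subset\Mgn$ be the divisor of curves with a rational
tail marked by $I$. The tail varies in $X_I\cong\overline M_{0,|I|+1}$, and the
$\psi$ class of the node defines Kapranov's morphism $X_I\to\PP^{|I|-2}$. An
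\emph{$I$-line} is the proper transform of a line that meets $M_{0,|I|+1}$,
with the rest of the curve held fixed. There are finitely many numerical
classes of $I$-lines.

\begin{theorem}\label{thm-main}
Let $A$ be an ample $\QQ$-divisor on $\Mgn$ and let $L=\Delta+A$. Define
\begin{equation}\label{eqn-FN}
\begin{split}
	\cF&=\{I\in\cL : L\cdot\ell>0\text{ for every $I$-line }\ell\},\\
	N_I&=\max\Big(0,\ \max_{I\text{-lines }\ell}(-L\cdot\ell)\Big).
\end{split}
\end{equation}
\begin{enumerate}
\item The family $\cF$ is admissible, and $L-\sum N_ID_I$ is the pull-back of
an ample divisor under a morphism $\Mgn\to\MF$. Moreover,
$\Mgn(L)\cong\MF$.
\item Every admissible family arises in this way.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-noflip}
Every minimal model program for $\Delta$ on $\Mgn$, with or without scaling,
is a sequence of divisorial contractions
\[
	\Mgn=\overline M_{\cF_0}\to\overline M_{\cF_1}\to\cdots\to\overline M_{\cF_k}.
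\]
Each $\cF_j$ is admissible, and each step deletes one set.
\end{theorem}

So the list of models is combinatorial, although the nef cone is unknown. The
list can be doubly exponential in $n$, and it contains singular blow-ups
(Remark \ref{rmk-examples}).

Both theorems rest on a local statement that is not special to curves. It
concerns the wonderful models $W\to V$ of De Concini and Procesi (\cite{DP}),
which we recall in Section \ref{sec-wonderful}.

\begin{theorem}\label{thm-wonderful}
Let $X\to S$ be a projective morphism of varieties. Suppose that, \'etale
locally on $S$, it is the pull-back of a wonderful model $W\to V$ of a subspace
arrangement by an \'etale morphism. Then for every relatively ample
$\QQ$-divisor $A$, the ample model of $K_X+A$ over $S$ is locally factorial and
terminal, and the map to it from $X$ is a morphism. Every minimal model
program for $K_X$ over $S$ consists of divisorial contractions.
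\end{theorem}

This applies, for example, to the Fulton--MacPherson morphism $Y[n]\to Y^n$ of
any smooth variety $Y$.

\medskip

The proof goes as follows. On a wonderful model we consider the partial
blow-ups indexed by \emph{closed} families, which we define using Lov\'asz's
geometric Dilworth truncation (\cite{Lovasz}). The main task is to find their
$K$-negative extremal rays. We do this first for the polyhedral cone spanned by
curves of degree one. Running the minimal model program on that cone gives a
numerical criterion for a curve class to be effective, and the criterion lets
us break an arbitrary $K$-negative curve. This gives the Zariski decomposition
relative to $\Mga$. Finally we use positivity results of Fedorchuk and Moon to
handle the curves that move in $\Mga$.

Some of the ingredients have appeared elsewhere. The counting condition behind
closed families occurs in the work of Castravet and Tevelev on hypertrees and
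products of linear projections (\cite{CT13}). Deleting one member at a time is
analogous to the convex geometry of building sets found by Backman and Danner
(\cite{BackmanDanner}).

\medskip

Section \ref{sec-prelim} collects facts about Hassett's spaces and wonderful
models, and introduces closed families. Section \ref{sec-proof} contains the
proofs of the theorems. We work over $\CC$, and identify $\QQ$-divisor classes
on a moduli stack with those on its coarse space.

\section{Some Preliminaries}\label{sec-prelim}

\subsection{Divisors on Hassett's spaces}\label{sec-hassett}

Let $\varphi:\Mgn\to\Mga$ be the reduction morphism. Its exceptional divisors
are the $D_I$ with $I\in\cL$ (\cite[Section 4]{Hassett}). Let $\pi$ be the
universal curve over Hassett's stack, with dualizing sheaf $\omega$ and
sections $\sigma_i$. Put $D_{i=j}=\pi_*(\sigma_i\cdot\sigma_j)$ and
\[
	H_\cA=\pi_*\Big(\big(\omega+\sum_j a_j\sigma_j\big)\cdot
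	\big(2\omega+\sum_j\sigma_j\big)\Big),\qquad
	\Gamma_i=\pi_*\Big(\big(\omega+\sum_j a_j\sigma_j\big)\cdot\sigma_i\Big).
\]

\begin{proposition}[\cite{Fedorchuk, Moon0, Moong}]\label{prop-known}
On $\Mga$, the divisors $\Gamma_i$ are nef and $H_\cA$ is ample. On $\Mgn$,
\begin{equation}\label{eqn-Delta}
	\Delta=\varphi^*H_\cA+\sum_{I\in\cL}c(I)D_I .
\end{equation}
\end{proposition}

The statement on $\Gamma_i$ is due to Fedorchuk and the rest to Moon; see
\cite[Section 3]{Moon0} and \cite[Section 4]{Moong}.

In the next formulas $I$ runs over the sets with $|I|\ge2$ and $w_I\le1$. By
\cite[Section 2]{Moong},
\[
	\varphi^*\psi_i=\psi_i-\sum_{I\ni i}D_I,\quad
	\varphi^*D_{i=j}=\sum_{I\ni i,j}D_I,\quad
	K=\varphi^*K+\sum_I(|I|-2)D_I .
\]
Since $\Gamma_i=(1-a_i)\psi_i+\sum_{j\ne i}a_jD_{i=j}$, we get
\begin{equation}\label{eqn-Gamma}
	\varphi^*\Gamma_i=(1-a_i)\psi_i-\sum_{I\ni i}(1-w_I)D_I .
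\end{equation}
For $Z\in\cL$, the ideal $\mathcal I_Z$ is the sum of the ideals of the
$D_{i=j}$ with $i,j\in Z$. The sets $I$ whose divisors pass through a given
point are nested or disjoint. Hence some pair in $Z$ lies only in those $I$
that contain all of $Z$, and
\begin{equation}\label{eqn-ideal}
	\varphi^{-1}\mathcal I_Z\cdot\cO=\cO\Big(-\sum_{I\supset Z}D_I\Big).
\end{equation}
In particular, $\varphi$ factors through $\MF$ for every $\cF\subset\cL$.

\subsection{Wonderful models}\label{sec-wonderful}

Let $V$ be a finite-dimensional vector space. A \emph{building set} is a finite
set $\cG$ of nonzero subspaces of $V^*$ such that every sum of members of $\cG$
is the direct sum of the maximal members it contains. For $Z\in\cG$, let
$\PP_Z$ be the space of lines in $V/Z^\perp$, and let $d(Z)=\dim Z-1$ be its
dimension.

The \emph{wonderful model} $f:W\to V$ is the closure of the graph of
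$V\dashrightarrow\prod_{Z\in\cG}\PP_Z$. Let $h_Z$ be the pull-back of the
hyperplane class of $\PP_Z$. For $J\in\cG$, let $X_J$ be the image of $W$ in
$\prod_{Z\subset J}\PP_Z$. We use the following standard facts
(\cite[Sections 3 and 4]{DP}).

\begin{enumerate}
\item[(a)] $W$ is an iterated blow-up of $V$ along smooth centers, with one
prime divisor $D_I$ over $I^\perp$ for each $I\in\cG$. The ideal of $Z^\perp$
generates $\cO(-\sum_{I\supset Z}D_I)$. Thus $h_Z=-\sum_{I\supset Z}D_I$. Also
$K_W=\sum d(I)D_I$.
\item[(b)] If $I_1,\dots,I_k$ are pairwise incomparable and
$\bigcap D_{I_j}\ne\emptyset$, then the sum of the $I_j$ is direct.
\item[(c)] There is a decomposition $D_J\cong X_J\times W'$. The maps to
$\PP_Z$ with $Z\not\subset J$ factor through $W'$, and for $I\subsetneq J$ the
divisor $D_I\cap D_J$ is pulled back from $X_J$.
\item[(d)] Regard $X_J$ as a general fiber of $D_J\to W'$. The morphism
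$X_J\to\PP_J$ is birational. The preimage of the linear space defined by
$Z\subsetneq J$ is the union of the $D_I\cap X_J$ with
$Z\subset I\subsetneq J$.
\end{enumerate}

Let $\cE=\{Z\in\cG: d(Z)>0\}$; it indexes the exceptional divisors. Both
$\{D_I\}_{I\in\cE}$ and $\{h_Z\}_{Z\in\cE}$ are bases of $N^1(W/V)$. Curves on
$W$ are always complete, and nefness and ampleness are relative to $f$. Because
of the scaling action, ampleness can be tested on $f^{-1}(0)$. A
\emph{$J$-line} is the proper transform in $X_J$ of a line of $\PP_J$ that lies
in none of the linear spaces in (d).

For $L=\sum_{Z\in\cE}b_Zh_Z$ and an arbitrary subspace $I\subset V^*$, put
$m_L(I)=\sum_{Z\subset I}b_Z$. Then $L=-\sum_{I\in\cE}m_L(I)D_I$.

For a curve class $\gamma$ and $U\in\cG$, define the \emph{restriction}
$\gamma|_U$ by $h_Z\cdot\gamma|_U=h_Z\cdot\gamma$ if $Z\subset U$, and
$h_Z\cdot\gamma|_U=0$ otherwise. By (a),
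\begin{equation}\label{eqn-restriction}
	L\cdot\gamma|_U=-\sum_{I\in\cE}m_L(I\cap U)\,(D_I\cdot\gamma).
\end{equation}
If $\gamma$ is effective, then so is $\gamma|_U$. Indeed, by (c) it is the
class of the push-forward of $\gamma$ to $X_U\subset W$.

\begin{definition}
An irreducible curve $C\subset X_J$ is \emph{basic with top $J$} if
$h_J\cdot C>0$, and $C|_I=0$ for every $I\subsetneq J$ such that
$C\subset D_I$. It is \emph{linear} if in addition $h_J\cdot C=1$.
\end{definition}

\begin{lemma}\label{lem-basic}
Every irreducible curve $C\subset W$ is numerically a sum of basic curves. If
$C\subset X_U$, then their tops are contained in $U$, and those with top $U$
have the same image in $\PP_U$ as $C$.
\end{lemma}

\begin{proof}
Take $Z$ with $h_Z\cdot C>0$. Then $f(C)\in Z^\perp$, so $C\subset D_I$ for
some $I\supset Z$. Hence there is a minimal $J$ with $C\subset D_J$ and
$C|_J\ne0$. Let $C_1$ be the image of $C$ in $X_J$. If $C_1\subset D_I$ with
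$I\subsetneq J$, then $C_1|_I=0$ by (c) and minimality. Together with (d), this
also shows that $C_1$ is not contracted in $\PP_J$. So $C_1$ is basic.

By (c), $C\equiv C|_J+C'$, where $C|_J$ is a multiple of $C_1$. The cycle $C'$
is effective and has the same push-forward as $C$ to every $\PP_Z$ with
$Z\not\subset J$. Now use induction on $\sum h_Z\cdot C$.
\end{proof}

Let $C$ be a linear curve with top $J$ and image $\Lambda\subset\PP_J$. For
$Z\subset J$, we have $h_Z\cdot C=0$ if the forms in $Z$ have a common zero on
$\Lambda$, and $h_Z\cdot C=1$ otherwise. (When they vanish on all of $\Lambda$,
use (d).) Let $T_x\subset J$ be the space of forms vanishing at $x\in\Lambda$,
and let $T\subset J$ be the space of forms vanishing on $\Lambda$. Checking on
the basis $\{h_Z\}$, we find
\begin{equation}\label{eqn-linear}
	L\cdot C=m_L(J)-m_L(T)-\sum_{x\in\Lambda}\big(m_L(T_x)-m_L(T)\big).
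\end{equation}
Let $\Phi$ be the cone spanned by the linear curves. It is polyhedral. By Lemma
\ref{lem-basic}, it contains every effective integral $1$-cycle on which all
$h_Z$ have degree at most one.

\subsection{Closed families}\label{sec-closed}

Fix a general $\xi\in V$. For $Z\in\cE$, let $Z^\xi\subset Z$ be the space of
forms vanishing at $\xi$. It has dimension $d(Z)$. We also write
$d(U)=\dim U-1$ when $U$ is a sum of members of $\cE$.

\begin{proposition}[Lov\'asz \cite{Lovasz}]\label{prop-lovasz}
For $\cZ\subset\cE$, the dimension of $\sum_{Z\in\cZ}Z^\xi$ is the minimum of
$\sum_jd\big(\sum_{Z\in\cZ_j}Z\big)$ over all partitions of $\cZ$ into nonempty
parts $\cZ_j$.
\end{proposition}

Call $\cU\subset\cE$ \emph{sparse} if
$\sum_{U\in\cU'}d(U)<d(\sum_{U\in\cU'}U)$ for every $\cU'\subset\cU$ with at
least two members.

\begin{lemma}\label{lem-sparse}
\begin{enumerate}
\item If $\cU$ is sparse, then $\sum_{U\in\cU}U^\xi$ is a direct sum. If it
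contains $Z^\xi$ for some $Z\in\cE$, then $Z$ lies in exactly one member of
$\cU$.
\item For $\cZ\subset\cE$, there is a unique sparse family $\langle\cZ\rangle$
with $\sum_{Z\in\cZ}Z^\xi=\bigoplus_{U\in\langle\cZ\rangle}U^\xi$. Each
$U\in\langle\cZ\rangle$ is the sum of the $Z\in\cZ$ that it contains, and
$U^\xi$ is the sum of the corresponding $Z^\xi$.
\item Let $\cU$ be a sparse family of proper subspaces of $J\in\cE$. Through a
general point of $X_J$ there is a $J$-line $\ell_{J,\cU}$ such that, for all $L$,
\[
	L\cdot\ell_{J,\cU}=m_L(J)-\sum_{U\in\cU}m_L(U).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The partition into singletons is optimal in Proposition \ref{prop-lovasz},
so the sum is direct. Suppose it contains $Z^\xi$ with $Z\notin\cU$. In an
optimal partition of $\cU\cup\{Z\}$, let $\cU'\cup\{Z\}$ be the part containing
$Z$. Then $d(Z+\sum_{\cU'}U)\le\sum_{\cU'}d(U)$. By sparseness $\cU'$ has one
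member, and this member contains $Z$. It is unique because the sum is direct.

(2) Take an optimal partition with the fewest parts, and let
$\langle\cZ\rangle$ consist of the sums of the parts. Each such sum belongs to
$\cG$. Otherwise its direct sum decomposition would split the part and lower
the value. The family is sparse, since otherwise some parts could be merged.
The equalities follow by comparing dimensions, and uniqueness follows from (1).

(3) The space $\sum U^\xi$ is a proper subspace of $J^\xi$. Let $\eta\in V$ be a
general vector annihilated by it, and take the line through $\xi$ and $\eta$ in
$\PP_J$. The forms in $Z\subset J$ have a common zero on this line exactly when
$Z^\xi\subset\sum U^\xi$. By (1), this gives the formula for $L=h_Z$.
\end{proof}

\begin{definition}
A family $\cF\subset\cE$ is \emph{closed} if $\langle\cZ\rangle\subset\cF$ for
every $\cZ\subset\cF$. A member $Y\in\cF$ is \emph{removable} if $Y^\xi$ is not
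spanned by the $Z^\xi$ with $Z\in\cF$ and $Z\subsetneq Y$.
\end{definition}

Let $\cF$ be closed. By Lemma \ref{lem-sparse}(2), deleting any set of
removable members leaves a closed family. For a subspace $I$, the maximal
members of $\cF$ inside $I$ form the sparse family
$\cF(I)=\langle\{Z\in\cF:Z\subset I\}\rangle$. Every member of $\cF$ inside $I$
lies in exactly one of them. Put
\[
	r_\cF(I)=\sum_{Z\in\cF(I)}d(Z)=\dim\sum_{Z\in\cF,\ Z\subset I}Z^\xi,
	\qquad K_\cF=\sum_{I\in\cE}r_\cF(I)D_I .
\]
We have $r_\cF(I)=d(I)$ for $I\in\cF$, and $r_\cF(I)<d(I)$ for
$I\in\cE\setminus\cF$.

Let $N^1_\cF$ be the span of the $h_Z$ with $Z\in\cF$, and let $N_1^\cF$ be its
dual, a quotient of $N_1(W/V)$. For $L\in N^1_\cF$, the values of $m_L$ on $\cF$
can be prescribed arbitrarily, and
\begin{equation}\label{eqn-additive}
	m_L(I)=\sum_{Z\in\cF(I)}m_L(Z)\qquad\text{for every subspace } I.
\end{equation}
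In particular, $K_\cF\in N^1_\cF$ and $m_{-K_\cF}=r_\cF$.

For removable $Y$, let $e_Y\in N_1^\cF$ be the class on which $h_Y$ has degree
one and all other $h_Z$, $Z\in\cF$, have degree zero. It is the class of
$\ell_{Y,\cU}$ for $\cU=(\cF\setminus\{Y\})(Y)$. Hence
$K_\cF\cdot e_Y=\sum_{U\in\cU}d(U)-d(Y)<0$.

Let $W_\cF$ be the normalization of the image of $W$ in
$V\times\prod_{Z\in\cF}\PP_Z$, and let $p:W\to W_\cF$ be the induced morphism.

\begin{lemma}\label{lem-model}
Let $\cF$ be closed. The exceptional divisors of $p$ are the $D_I$ with
$I\in\cE\setminus\cF$. The variety $W_\cF$ is locally factorial, and
\begin{equation}\label{eqn-pushpull}
	p^*p_*\Big(\sum_{I\in\cE}b(I)D_I\Big)
	=\sum_{I\in\cE}\Big(\sum_{Z\in\cF(I)}b(Z)\Big)D_I .
\end{equation}
In particular, $p^*K_{W_\cF}=K_\cF$ and $W_\cF$ is terminal.
\end{lemma}

\begin{proof}
The general fiber of $D_I\to I^\perp$ is $X_I$, of dimension $d(I)$. If
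$I\in\cF$, it maps birationally to $\PP_I$. Otherwise its image in $W_\cF$ has
dimension at most $r_\cF(I)<d(I)$.

For $Z\in\cF$, the divisor $\sum_{I\supset Z}D_I$ is the pull-back of a Cartier
divisor on $W_\cF$. By unitriangularity, each $p_*D_Z$ with $Z\in\cF$ is
Cartier. Any other prime divisor differs from a pull-back from $V$ by a
combination of these, so it is Cartier too. Formula \eqref{eqn-pushpull} is
\eqref{eqn-additive}. The discrepancies are $d(I)-r_\cF(I)>0$.
\end{proof}

We now return to $\Mgn$. For $J\in\cL$, take $V=\CC^J/\CC(1,\dots,1)$. Identify
a subset $I\subset J$, $|I|\ge2$, with the span of the forms $x_i-x_j$ for
$i,j\in I$. These subspaces form a building set with $d(I)=|I|-2$. Call its
wonderful model $W_J$. Its central fiber is $X_J\cong\overline M_{0,|J|+1}$, and
$X_J\to\PP_J$ is Kapranov's morphism (\cite{DP, Kapranov}).

To a divisor $L=\varphi^*B+\sum_{I\in\cL}b(I)D_I$ on $\Mgn$ we associate the
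divisor $L_J=\sum_{I\subset J}b(I)D_I$ on $W_J$. The two have the same
restriction to $X_J$, and the same degree on $I$-lines for $I\subset J$. Note
that $K_J=K_{W_J}$ and $\lambda_J=0$.

Call $\cF\subset\cL$ \emph{closed} if $\cF_J=\{Z\in\cF:Z\subset J\}$ is closed
for every $J\in\cL$. In that case, \eqref{eqn-ideal} and the proof of Lemma
\ref{lem-model} show that $\MF$ is $\QQ$-factorial, and that $p:\Mgn\to\MF$
contracts exactly the $D_I$ with $I\in\cL\setminus\cF$. They also give
\eqref{eqn-pushpull}, so by \eqref{eqn-Delta},
\begin{equation}\label{eqn-DeltaF}
	\Delta_\cF:=p^*p_*\Delta=\varphi^*H_\cA+\sum_{I\in\cL}\rho_\cF(I)D_I,
	\qquad \rho_\cF(I)=\sum_{Z\in\cF(I)}c(Z).
\end{equation}

An admissible family is closed. Indeed, let $U\in\langle\cZ\rangle$ with
$\cZ\subset\cF_J$. Then $\sum_{Z\in\cF(U)}(|Z|-2)\ge|U|-2$ by Lemma
\ref{lem-sparse}(2). Since $1-w_Z\ge1-w_U$, we get
$\sum_{Z\in\cF(U)}c(Z)\ge c(U)$, and so $U\in\cF$.

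\section{Proof of Theorems}\label{sec-proof}

We first deduce the theorems from two propositions, and then prove the
propositions. For a closed family $\cF$ on a wonderful model, call
$P\in N^1_\cF$ \emph{$\cF$-ample} if $P+\eta$ is nef for all sufficiently small
$\eta\in N^1_\cF$. Such a class is the pull-back of a relatively ample class on
$W_\cF$, because $\sum_{Z\in\cF}h_Z$ is.

\begin{proposition}\label{prop-local}
Let $A$ be an ample $\QQ$-divisor on a wonderful model $W$ and let $L=K_W+A$.
Define $\cF\subset\cE$ and $N_I$ by \eqref{eqn-FN}, with $\cE$ in place of
$\cL$. Then $\cF$ is closed and $L-\sum N_ID_I$ is $\cF$-ample. For
$I\in\cE\setminus\cF$ we have $N_I=-L\cdot\ell_{I,\cF(I)}$.
\end{proposition}

Let $[n]=J_1\sqcup\dots\sqcup J_q$ be a partition with all $w_{J_s}\le1$. For
$T\subset[q]$ put $J_T=\bigcup_{s\in T}J_s$. Call $T$ \emph{light} if $|T|\ge2$
and $w_{J_T}\le1$. Let $\iota:\overline M_{g,q}\to\Mgn$ attach a fixed rational
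tail marked by $J_s$ at the $s$-th point, whenever $|J_s|\ge2$. A
\emph{horizontal class} is a class $\iota_*C$, where $C$ is an irreducible curve
contained in no $D_T$ with $T$ light.

\begin{proposition}\label{prop-horizontal}
If $\cF$ is admissible, then $\Delta_\cF$ is nonnegative on every horizontal
class.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
For $t\in[0,1]$, let $L_t=A+t\Delta$. Define $\cF_t$ and $N_I(t)$ from $L_t$ by
\eqref{eqn-FN}, and put $P_t=L_t-\sum N_I(t)D_I$. Then $P_0=A$, and $P_t$ is
continuous and piecewise linear. The families $\cF_t$ decrease, and change only
at rational values of $t$.

Let $t>0$ be rational and let $J\in\cL$. Then
\[
	(L_t)_J=t\Big(K_{W_J}+\big(t^{-1}A+\sum a_i\psi_i\big)_J\Big).
\]
The second summand is ample, since the $\psi_i$ are nef. By Proposition
\ref{prop-local}, $\cF_t$ is closed and $(P_t)_J$ is $(\cF_t)_J$-ample. In
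particular the coefficients of the $D_I$ in $P_t$ satisfy \eqref{eqn-additive}.
So $P_t=p^*p_*L_t$ for $p:\Mgn\to\overline M_{\cF_t}$.

For $I\notin\cF_t$, take $\ell=\ell_{I,\cF_t(I)}$. Then
\[
	0\le N_I(t)=-L_t\cdot\ell=t\big(c(I)-\rho_{\cF_t}(I)\big)-A\cdot\ell .
\]
Since $A\cdot\ell>0$, the family $\cF_t$ is admissible.

On an interval where $\cF_t$ is constant, the derivative of $P_t$ is
$\Delta_{\cF_t}$. Therefore
\begin{equation}\label{eqn-integral}
	P_1=A+\int_0^1\Delta_{\cF_t}\,dt .
\end{equation}

Let $G$ be the pull-back of an ample divisor on $\MF$, where $\cF=\cF_1$. Choose
$\epsilon>0$ so small that $A-\epsilon G$ is ample and $P_1-\epsilon G$ is nef on
every $X_J$. We claim that $P_1-\epsilon G$ is nef.

Let $C$ be an irreducible curve. Partition $[n]$ into the sets $J_s$ of markings
that coincide at a general point of $\varphi(C)$. Then $C$ lies in the stratum
$\overline M_{g,q}\times\prod X_{J_s}$, where the product is over the $s$ with
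$|J_s|\ge3$. The $X_{J_s}$ are rational, so $C$ is numerically a sum of curves in
the factors. The curve in the first factor is a nonnegative multiple of a
horizontal class. By \eqref{eqn-integral} and Proposition
\ref{prop-horizontal}, $P_1-\epsilon G$ is nonnegative on it. This proves the
claim.

Hence $P_1$ is the pull-back of an ample divisor on $\MF$. The divisor $L-P_1$ is
effective and exceptional over $\MF$. So $L$ and $P_1$ have the same section
ring, and $\Mgn(L)\cong\MF$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main}(2) and \ref{thm-noflip}]
Let $\cF$ be admissible and let $p:\Mgn\to\MF$. Let $\MF\to Y$ be a surjective
morphism with connected fibers onto a normal projective variety, such that
$-p_*\Delta$ is ample over $Y$. We allow the identity.

Let $B$ be the pull-back to $\MF$ of a sufficiently ample divisor on $Y$, so that
$B-p_*\Delta$ is ample. Since $\MF$ is $\QQ$-factorial, there is an effective
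$p$-exceptional divisor $E$ such that $-E$ is $p$-ample
(\cite[Lemma 2.62]{KollarMori}). For small $\epsilon>0$, the divisor
$A=p^*B-\Delta_\cF-\epsilon E$ is ample, and
\[
	\Delta+A=p^*B+\Big(\sum_{I\in\cL\setminus\cF}
	\big(c(I)-\rho_\cF(I)\big)D_I-\epsilon E\Big).
\]
By admissibility, the second summand is effective and $p$-exceptional. So
$Y=\Mgn(\Delta+A)$.

By Theorem \ref{thm-main}(1), $Y=\overline M_{\cF'}$ for an admissible family
$\cF'$. This family lists the $D_I$ that are not contracted in $Y$, so
$\cF'\subset\cF$. For $Y=\MF$ we get $\cF'=\cF$, which proves Theorem
\ref{thm-main}(2).

In general, both spaces are $\QQ$-factorial, so the relative Picard number is
$|\cF\setminus\cF'|$. Thus an extremal contraction is divisorial and deletes one
set. Finally, $\Mgn=\overline M_\cL$, by Theorem \ref{thm-main}(1) with $A$
sufficiently ample. Theorem \ref{thm-noflip} follows by induction on the number
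of steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wonderful}]
The first assertion is \'etale local near a point $s\in S$. Keeping only the
members of $\cG$ that vanish at the image of $s$, and translating, we may assume
that $s$ maps to $0\in V$. After shrinking $S$, the divisor $A$ is
$\QQ$-linearly equivalent to a combination of the $D_I$. This combination is
ample on $f^{-1}(0)$, hence on $W$. By Proposition \ref{prop-local}, the ample
model is the pull-back of some $W_\cF$, and the proof of Lemma \ref{lem-model}
applies to it.

Now let $p:X\to X_1$ be a birational morphism over $S$, with $X_1$ terminal and
$\QQ$-factorial. Let $X_1\to X_2$ be a $K$-negative extremal contraction over $S$.
The previous proof, with $K_X$ in place of $\Delta$, exhibits $X_2$ as the ample
model over $S$ of some $K_X+A$. So $X_2$ is terminal and $\QQ$-factorial, and the
contraction is divisorial. We conclude by induction.
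\end{proof}

The key to Proposition \ref{prop-local} is the following cone theorem for
$W_\cF\to V$. It says nothing about the part of the cone where $K_\cF\ge0$, and
we will not need to know that part.

\begin{proposition}\label{prop-cone}
Let $\cF$ be closed. In $N_1^\cF$, the class of every curve is a nonnegative
combination of classes $e_Y$ with $Y$ removable and of classes of curves $C$ with
$K_\cF\cdot C\ge0$.
\end{proposition}

We prove it first for the image $\Phi_\cF$ of $\Phi$ in $N_1^\cF$. This cone is
polyhedral, and it is pointed because the $h_Z$ are nef.

\begin{lemma}\label{lem-linearcone}
Every extremal ray $R$ of $\Phi_\cF$ with $K_\cF\cdot R<0$ is spanned by $e_Y$ for
some removable $Y$.
\end{lemma}

\begin{proof}
Among the linear curves spanning $R$, choose $C$ with top $J$ of minimal
dimension. In $N_1^\cF$ we have $C=\sum_{Z\in\cF(J)}C|_Z$. So $J\in\cF$, by
minimality and Lemma \ref{lem-basic}.

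Let $\cZ=\{Z\in\cF: Z\subset J,\ h_Z\cdot C=0\}$. Each member of $\cZ$ lies in
some $T_x$. By \eqref{eqn-linear},
\[
	\dim\sum_{Z\in\cZ}Z^\xi
	\le r_\cF(T)+\sum_x\big(r_\cF(T_x)-r_\cF(T)\big)
	=d(J)+K_\cF\cdot C<d(J).
\]
Hence $\cU=\langle\cZ\rangle$ consists of proper subspaces of $J$. Comparing the
degrees of the $h_Z$, $Z\in\cF$, we get
\[
	C=\ell_{J,\cU}+\sum_{U\in\cU}C|_U\qquad\text{in } N_1^\cF .
\]
All terms lie in $\Phi_\cF$, and $h_J\cdot\ell_{J,\cU}=1$. So $\ell_{J,\cU}$ spans
$R$.

Suppose that $h_Z\cdot\ell_{J,\cU}=1$ for some $Z\in\cF$ with $Z\subsetneq J$. The
curves $\ell_{J,\cU}$ pass through a general point of $X_J$. So they specialize to
a connected effective cycle that meets $D_Z$. The image of this cycle in $\PP_J$
is a line on which the forms in $Z$ have a common zero. By Lemma
\ref{lem-basic}, $\ell_{J,\cU}\equiv C_0+C'$, where $C'\in\Phi$ and $C_0$ is a
linear curve with top $J$ over that line. Then $h_J\cdot C_0=1$ and
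$h_Z\cdot C_0=0$, so $C_0\notin R$. This contradicts extremality.

So every member of $\cF$ properly contained in $J$ lies in a member of $\cU$. That
is, $J$ is removable and $\ell_{J,\cU}=e_J$.
\end{proof}

The next lemma turns this into a criterion for effectivity.

\begin{lemma}\label{lem-criterion}
Let $\cF_0\subset\cF$ be closed families and let $\gamma\in N_1^\cF$. Suppose that
$h_Z\cdot\gamma=0$ for all $Z\in\cF_0$, and that $K_{\cF'}\cdot\gamma\le0$ for
every closed $\cF'$ with $\cF_0\subset\cF'\subset\cF$. Then $\gamma\in\Phi_\cF$.
\end{lemma}

\begin{proof}
Let $\Phi^0$ be the face of $\Phi$ on which all $h_Z$, $Z\in\cF_0$, vanish. By
duality, it suffices to prove the following statement. If $L\in N^1_\cF$ is
nonnegative on $\Phi^0$, then modulo $N^1_{\cF_0}$ it is a nonnegative combination
of the classes $-K_{\cF'}$ with $\cF_0\subset\cF'\subset\cF$.

We use induction on $|\cF|$. The case $\cF=\cF_0$ is trivial. Otherwise a minimal
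member of $\cF\setminus\cF_0$ is removable, because $\cF_0$ is closed. Put
\[
	\tau=\min\Big\{\frac{L\cdot e_Y}{-K_\cF\cdot e_Y}\ :\
	Y\in\cF\setminus\cF_0\text{ removable}\Big\}\ge0 .
\]
The image of $\Phi^0$ is the face of $\Phi_\cF$ defined by the same equations. By
Lemma \ref{lem-linearcone}, $L+\tau K_\cF$ is nonnegative on its extremal rays,
hence on $\Phi^0$. If $Y$ attains the minimum, then the coefficient of $h_Y$ in
$L+\tau K_\cF$ is zero. So the induction hypothesis applies to $L+\tau K_\cF$ and
$\cF\setminus\{Y\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cone}]
By Lemma \ref{lem-basic}, it is enough to treat a basic curve $C$ with top $J$ and
$K_\cF\cdot C<0$. We use induction on $\dim J$. For $U\in\cE$ put
$\delta(U)=-K_\cF\cdot C|_U$. Then $\delta(J)>0$.

Let $J_1,\dots,J_q$ be the maximal elements of
$\{I\in\cG: I\subsetneq J,\ C\subset D_I\}$. Call a sparse family $\cU\subset\cF$
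of subspaces of $J$ \emph{allowed} if every member of $\cF$ contained in some
$J_s$ lies in a member of $\cU$. By (b), the family $\bigcup_s\cF(J_s)$ is sparse,
hence allowed. Since $C$ is basic, $\delta$ vanishes on its members.

Choose an allowed family $\cU$ that minimizes $\sum_{U\in\cU}\delta(U)$. The
minimum is at most zero, so $\cU\ne\{J\}$. Thus all members of $\cU$ are proper
subspaces of $J$. Put
\[
	\gamma=C-\sum_{U\in\cU}C|_U,\qquad
	\cF_0=\{Z\in\cF: Z\subset U\text{ for some }U\in\cU\}.
\]
By Lemma \ref{lem-sparse}(1), $\cF_0$ is closed and $h_Z\cdot\gamma=0$ for
$Z\in\cF_0$.

We check the remaining hypothesis of Lemma \ref{lem-criterion}. Let
$\cF_0\subset\cF'\subset\cF$ be closed. Then $\cF'(J)$ is allowed. For
$Y\in\cF'(J)$, formula \eqref{eqn-restriction} gives
\[
	-K_{\cF'}\cdot C|_Y-\delta(Y)
	=\sum_{I\in\cE,\ I\subset J}
	\big(r_\cF(I\cap Y)-r_{\cF'}(I\cap Y)\big)(D_I\cdot C).
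\]
The term with $I=J$ vanishes, since both ranks equal $d(Y)$. The terms with
$I\subset J_s$ vanish, since $\cF$ and $\cF'$ have the same members inside $J_s$.
In every other term $C\not\subset D_I$, so both factors are nonnegative. Hence
$-K_{\cF'}\cdot C|_Y\ge\delta(Y)$.

For $U\in\cU$, the families $\cF$ and $\cF'$ agree inside $U$, so
$-K_{\cF'}\cdot C|_U=\delta(U)$. Also $C=\sum_{Y\in\cF'(J)}C|_Y$ in $N_1^{\cF'}$.
Therefore, by the choice of $\cU$,
\[
	-K_{\cF'}\cdot\gamma\ \ge\ \sum_{Y\in\cF'(J)}\delta(Y)
	-\sum_{U\in\cU}\delta(U)\ \ge\ 0 .
\]

By Lemma \ref{lem-criterion}, $\gamma\in\Phi_\cF$. So $\gamma$ has the required
form, by Lemma \ref{lem-linearcone}. The classes $C|_U$ have the required form by
Lemma \ref{lem-basic} and induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
Let $\cF'$ be closed and let $P$ be $\cF'$-ample. Let $\tau>0$ be the minimum of
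$(P\cdot e_Y)/(-K_{\cF'}\cdot e_Y)$ over the removable $Y\in\cF'$, with
$\tau=\infty$ if $\cF'$ is empty. Let $\eta\in N^1_{\cF'}$ be small and let
$t\ge0$. By Proposition \ref{prop-cone}, $P+\eta+tK_{\cF'}$ is nef as soon as it is
nonnegative on all the $e_Y$. So $P+tK_{\cF'}$ is $\cF'$-ample for $t<\tau$. For
the same reason, $P+\tau K_{\cF'}$ is $\cF''$-ample, where $\cF''$ is the closed
family obtained by deleting the $Y$ that attain the minimum.

Start from $\cE$ and $A$, and repeat this step. We obtain decreasing closed
families $\cF'_t$, $0\le t\le1$, such that
\[
	P=A+\int_0^1K_{\cF'_t}\,dt
\]
is $\cF'_1$-ample. Write $L-P=\sum n_ID_I$. Then
$n_I=\int_0^1(d(I)-r_{\cF'_t}(I))\,dt\ge0$, and $n_I=0$ for $I\in\cF'_1$.

It remains to identify $\cF'_1$ and the $n_I$. An $I$-line $\ell$ has
$D_I\cdot\ell=-1$, and it meets the other exceptional divisors nonnegatively. So
\[
	L\cdot\ell\ge P\cdot\ell-n_I\ge-n_I .
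\]
If $I\in\cF'_1$, then $P\cdot\ell>0$ and $n_I=0$, so $L\cdot\ell>0$. If
$I\notin\cF'_1$, take $\ell=\ell_{I,\cF'_1(I)}$. Then $P\cdot\ell=0$ by
\eqref{eqn-additive}, and $L\cdot\ell=-n_I$ by Lemma \ref{lem-sparse}(3). Hence
$\cF'_1=\cF$ and $n_I=N_I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-horizontal}]
Write $\rho=\rho_\cF$, with $\rho(I)=0$ for $|I|\le2$. By admissibility,
$\rho\le c$ on $\cL$. So $\rho(I)>0$ implies $w_I<1$. Put
$\theta(I)=\rho(I)/(1-w_I)$ if $\rho(I)>0$, and $\theta(I)=0$ otherwise. Then
$\theta(I)\le\max(|I|-2,0)$.

We claim that for every light $T$,
\begin{equation}\label{eqn-superadditive}
	\rho(J_T)\ge(1-w_{J_T})\sum_{s\in T}\theta(J_s).
\end{equation}
For $Z\in\cF(J_T)$ put $Z_s=Z\cap J_s$. Each member of $\cF$ inside $J_s$ lies in
exactly one such $Z$, so $\rho(J_s)=\sum_Z\rho(Z_s)$. In what follows, $s$ runs
over the elements of $T$ with $\rho(J_s)>0$. For these,
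\[
	\frac{1-w_Z}{1-w_{Z_s}}=1-\frac{w_Z-w_{Z_s}}{1-w_{Z_s}}
	\ge1-\frac{w_{J_T}-w_{J_s}}{1-w_{J_s}}=\frac{1-w_{J_T}}{1-w_{J_s}} .
\]
Since $|Z|-2\ge\sum_s\theta(Z_s)$, we get
\[
	c(Z)\ge(1-w_Z)\sum_s\theta(Z_s)
	\ge(1-w_{J_T})\sum_s\frac{\rho(Z_s)}{1-w_{J_s}} .
\]
Summing over $Z$ gives \eqref{eqn-superadditive}.

Let $\cA'=(w_{J_1},\dots,w_{J_q})$, with reduction morphism $\varphi'$ and divisors
$H_{\cA'}$ and $\Gamma_s$. The map $\varphi\circ\iota$ is $\varphi'$ followed by
replacing the $s$-th section with $|J_s|$ copies of itself. So the definition of
$H_\cA$ gives
\[
	\iota^*\varphi^*H_\cA=\varphi'^*\Big(H_{\cA'}
	+\sum_{s=1}^q(|J_s|-1)\Gamma_s\Big),
\]
as in \cite{Moon0, Moong}. The standard restriction formulas for boundary divisors
give
\[
	\iota^*\sum_{I\in\cL}\rho(I)D_I
	=-\sum_{s=1}^q\rho(J_s)\psi_s+\sum_{T\text{ light}}\rho(J_T)D_T .
\]
By \eqref{eqn-Gamma} and \eqref{eqn-superadditive}, the right side equals
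$-\sum_s\theta(J_s)\varphi'^*\Gamma_s$ plus a nonnegative combination of the $D_T$
with $T$ light. These divisors do not contain $C$. Hence, by \eqref{eqn-DeltaF},
\[
	\Delta_\cF\cdot\iota_*C\ \ge\ \varphi'^*\Big(H_{\cA'}
	+\sum_{s=1}^q\big(|J_s|-1-\theta(J_s)\big)\Gamma_s\Big)\cdot C .
\]
The coefficients are nonnegative, and the divisors are nef by Proposition
\ref{prop-known}.
\end{proof}

\begin{remark}\label{rmk-compute}
The proof of Proposition \ref{prop-local} shows that in \eqref{eqn-FN} it is
enough to use the lines $\ell_{I,\cU}$. If $L=\varphi^*B-\sum m(I)D_I$, their
degrees are $m(I)-\sum_{U\in\cU}m(U)$. So the model and the Zariski decomposition
are determined by finitely many explicit linear inequalities in the coefficients
of $L$.
\end{remark}

\begin{remark}\label{rmk-examples}
Suppose that $k\ge3$ and that all $k$-element sets have weight less than one. Take
all members of $\cL$ with more than $k$ elements, together with any collection of
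$k$-element sets. This family is admissible. So at least $2^{\binom nk}$ different
contractions occur. In genus zero, suitable weights allow
$k=\lceil n/2\rceil-1$.

The blow-ups need not be smooth, even as stacks. Let $g\ge1$ and $n\ge6$, and let
the weights be very small. Then $\cF=\{\{1,2,3\},\{3,4,5\},\{1,5,6\}\}$ is
admissible. Let $x_i$ be local coordinates of the markings, and put
$y_1=x_1-x_2$, $y_2=x_3-x_4$, $y_3=x_5-x_6$. One chart of the blow-up is given by
$x_1-x_3=u_1y_1$, $x_3-x_5=u_2y_2$ and $x_5-x_1=u_3y_3$. Up to a smooth factor, it
is the quadric cone $u_1y_1+u_2y_2+u_3y_3=0$.
\end{remark}

\begin{remark}\label{rmk-limits}
Theorem \ref{thm-main} does not cover the divisors $K+A$ on $\Mzn$, where all
weights are zero, and the answer there must be different. The triples $123$,
$145$, $246$, $356$, each taken together with the seventh marking, define a
birational morphism $\overline M_{0,7}\to(\PP^1)^4$. It contracts a divisor that is
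not in the boundary (\cite{CT13}). The target is smooth, so the argument for
Theorem \ref{thm-main}(2) shows that it is the ample model of some $K+A$. We do
not know whether every ample model of this kind is a regular contraction of
$\Mzn$.
\end{remark}

\end{document}
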